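\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Gaussian maximizers by induction]{The Gaussian maximizers of the one-mode quantum-limited attenuator and amplifier follow from Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Palma, Trevisan and Giovannetti that thermal Gaussian states achieve the $p\to q$ norms of the one-mode quantum-limited attenuator and amplifier.
The trace-norm and operator-norm bounds for the attenuator semigroup reduce the problem to an inequality for the binomial distribution.
Pascal's rule then proves this inequality, with its sharp constant, by induction on the photon number.
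No logarithmic Sobolev inequality, variational equation or time-dependent exponent is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $1<p\le q<\infty$, and consider an integral operator from $L^p(\mathbb{R}^n)$ to $L^q(\mathbb{R}^n)$ with a real Gaussian kernel.
Lieb proved that its norm can be computed by testing it on Gaussian functions alone \cite{lieb}.
In the quantum version of the problem, functions become operators, $L^p$ norms become Schatten norms, and Gaussian kernels become quantum Gaussian channels, the standard model of loss and noise in optical links.
For such a channel $\Phi$, Holevo asked whether Gaussian inputs suffice to compute
\begin{equation}
\|\Phi\|_{p\to q}:=\sup_{0<\|\hat X\|_p<\infty}\frac{\|\Phi(\hat X)\|_q}{\|\hat X\|_p}
\end{equation}
(see \cite{holevo06}).
De Palma, Trevisan and Giovannetti showed that they do for the one-mode quantum-limited attenuator and amplifier \cite{dtg}, and used this to settle the one-mode constrained minimum output entropy conjecture \cite{dtgmoe}.

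We give an elementary proof of their result for both channels, for all $1<p,q<\infty$ and for arbitrary input operators (Theorems \ref{thm:att} and \ref{thm:amp}).

The proof in \cite{dtg} first reduces to positive inputs \cite{audenaert}, and then to inputs diagonal in the Fock basis, through the majorization theorem of \cite{passive}.
It establishes a logarithmic Sobolev inequality by studying the Karush--Kuhn--Tucker equations of truncated problems and their limit.
It then integrates this inequality with a time-dependent exponent, following Gross \cite{gross}, and reaches the prescribed $q$ by a shooting argument.
Beigi and Rahimi-Keshari later found a shorter route to logarithmic Sobolev inequalities of this kind \cite{brk}.
Their inequality concerns the generator, so an integration is still needed to obtain the norms of the channel.

For gauge-covariant channels with many modes, the case $p=1$ is settled in \cite{ghm} and the case $q\le p$ in \cite{fl}; see also \cite{holevo17} for $p=q$.
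Recent preprints on multimode systems treat the $1\to q$ norms of general Gaussian channels \cite{ga}, weighted hypercontractivity by a central limit passage from qubits \cite{bm}, the sharp Young inequality for the beamsplitter by second variations \cite{qx}, and the entropy photon-number inequality \cite{epni}.
We use none of these results.

Our proof works directly at a fixed transmissivity $\lambda$.
On Fock-diagonal operators the attenuator acts as the thinning $T_\lambda$, whose kernel is the binomial distribution.
Let $S$ be the shift that deletes the first entry of a sequence.
Pascal's rule says that the form $B(x,y)=\sum_ny_n[T_\lambda x]_n$ satisfies
\begin{equation}\label{eq:pascal}
B(x,y)=x_0\,y_0+\lambda\,B(Sx,Sy)+(1-\lambda)\,B(Sx,y)\;.
\end{equation}
If we bound the last two terms by induction, what remains is an inequality between the two numbers $\|Sx\|_p$ and $\|Sy\|_{q'}$.
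Its best constant is exactly the constant given by geometric sequences (Theorem \ref{thm:bil}).
The closest precedent we know for this step is in \cite{brk}, where the logarithmic Sobolev inequality is proved by viewing the geometric distribution as a waiting time in Bernoulli trials.

The passage from operators to sequences is Theorem \ref{thm:maj}, which we also prove in full.
For positive operators it is the attenuator case of \cite{passive}, and the plan of comparing partial sums of eigenvalues along the semigroup comes from there.
We obtain the required estimate from the splitting of an operator into a trace-class part and a bounded part, a standard device of real interpolation (see \cite{calderon} and \cite[Section IV.2]{bhatia}).
This avoids differentiating eigenvalues and covers nonpositive inputs at once.
The use of duality for the amplifier and the high-temperature computation for $q\le p$ are as in \cite{dtg}.

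Section \ref{sec:setup} defines the channels.
Sections \ref{sec:bil} and \ref{sec:maj} prove the two inequalities just described.
Sections \ref{sec:att}, \ref{sec:amp} and \ref{sec:thin} deduce the norms of the attenuator, of the amplifier and of the thinning, and Section \ref{sec:concl} concludes.

\section{Setup}\label{sec:setup}
\subsection{Gaussian quantum systems}
The Hilbert space of one mode has the orthonormal Fock basis $\{|n\rangle\}_{n\ge0}$, with $\hat a|n\rangle=\sqrt n\,|n-1\rangle$ and $\hat N=\hat a^\dag\hat a$.
We write $\mathcal{H}_d$ for the span of $|0\rangle,\ldots,|d-1\rangle$, and extend operators on $\mathcal{H}_d$ by zero.

Throughout, $1<p,q<\infty$, and $p'$, $q'$ are the conjugate exponents.
Let $\sigma_0(\hat X)\ge\sigma_1(\hat X)\ge\ldots$ be the singular values of a compact operator $\hat X$.
The Schatten norm $\|\hat X\|_p$ is their $l^p$ norm, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the trace norm and the operator norm.
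We use two textbook facts \cite{bhatia,simon}.
First, for each $n\ge1$ the Ky Fan sum
\begin{equation}\label{eq:kyfan}
\|\hat X\|_{(n)}:=\sum_{j<n}\sigma_j(\hat X)\le\min\left\{\|\hat X\|_1,\;n\,\|\hat X\|_\infty\right\}
\end{equation}
is a norm.
Second, H\"older's inequality $|\Tr[\hat Y\hat X]|\le\|\hat Y\|_{q'}\|\hat X\|_q$ holds, together with its converse: for bounded $\hat X$,
\begin{equation}\label{eq:conv}
\|\hat X\|_q=\sup\left\{|\Tr[\hat Y\hat X]|\;:\;\hat Y\text{ of finite rank},\ \|\hat Y\|_{q'}=1\right\}\;.
\end{equation}

\subsection{Quantum Gaussian states}
The thermal Gaussian states are
\begin{equation}
\hat\omega_z:=(1-z)\sum_{n\ge0}z^n\,|n\rangle\langle n|\;,\qquad0\le z<1\;.
\end{equation}
Their norms, and the behaviour of these in the infinite-temperature limit $z\to1$, are
\begin{equation}\label{eq:normw}
\|\hat\omega_z\|_p=\frac{1-z}{(1-z^p)^{1/p}}\sim p^{-\frac1p}\,(1-z)^{1-\frac1p}\;.
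\end{equation}

\subsection{Gaussian quantum-limited attenuator}
For $0<\lambda\le1$ and integers $n$ and $k\ge0$, let
\begin{equation}
b_\lambda(n|k):=\binom kn\lambda^n(1-\lambda)^{k-n}\;,
\end{equation}
with $b_\lambda(n|k)=0$ unless $0\le n\le k$.
The attenuator $\E_\lambda$ describes a beamsplitter of transmissivity $\lambda$ with the vacuum at its other input.
Its Kraus form \cite{iss} is
\begin{gather}
\E_\lambda(\hat X)=\sum_{l\ge0}\hat K_{\lambda,l}\,\hat X\,\hat K_{\lambda,l}^\dag\;,\\
\hat K_{\lambda,l}=\sqrt{\frac{(1-\lambda)^l}{l!}}\;\lambda^{\hat N/2}\,\hat a^l=\sum_{n\ge0}\sqrt{b_\lambda(n|n+l)}\;|n\rangle\langle n+l|\;.
\end{gather}

\begin{lem}\label{lem:basic}
The series for $\E_\lambda(\hat X)$ converges weakly for every bounded $\hat X$, and
\begin{equation}\label{eq:ends}
\|\E_\lambda(\hat X)\|_1\le\|\hat X\|_1\;,\qquad\|\E_\lambda(\hat X)\|_\infty\le\lambda^{-1}\,\|\hat X\|_\infty\;.
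\end{equation}
The operators on $\mathcal{H}_d$ are mapped into themselves, and on them $\E_\lambda\circ\E_\mu=\E_{\lambda\mu}$.
\end{lem}
\begin{proof}
From $\sum_nb_\lambda(n|k)=1$ and $\sum_kb_\lambda(n|k)=\lambda^{-1}$ we get $\sum_l\hat K_{\lambda,l}^\dag\hat K_{\lambda,l}=\hat{\mathbb{I}}$ and $\sum_l\hat K_{\lambda,l}\hat K_{\lambda,l}^\dag=\lambda^{-1}\hat{\mathbb{I}}$.
For unit vectors $\phi$ and $\psi$, the Cauchy--Schwarz inequality then gives
\[
\sum_l\|\hat K_{\lambda,l}\phi\|\,\|\hat K_{\lambda,l}\psi\|\le1\;,\qquad\sum_l\|\hat K_{\lambda,l}^\dag\phi\|\,\|\hat K_{\lambda,l}^\dag\psi\|\le\lambda^{-1}\;.
\]
The first estimate proves the trace-norm bound for $\hat X=|\phi\rangle\langle\psi|$, and hence in general by the singular value decomposition.
The second proves the weak convergence and the operator-norm bound.
Finally, each $\hat K_{\lambda,l}$ preserves $\mathcal{H}_d$, and
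\[
\hat K_{\lambda,l}\,\hat K_{\mu,m}=\sqrt{\frac{(\mu-\lambda\mu)^l\,(1-\mu)^m}{l!\,m!}}\;(\lambda\mu)^{\hat N/2}\,\hat a^{l+m}\;.
\]
By the binomial theorem, the squares of these coefficients with $l+m=j$ add up to $(1-\lambda\mu)^j/j!$, which is the composition rule.
\end{proof}

The attenuator sends $\sum_kx_k|k\rangle\langle k|$ to $\sum_n[T_\lambda x]_n|n\rangle\langle n|$, where
\begin{equation}\label{eq:T}
[T_\lambda x]_n:=\sum_{k\ge0}b_\lambda(n|k)\,x_k
\end{equation}
is the thinning.
Since $\sum_nb_\lambda(n|k)\,w^n=(1-\lambda+\lambda w)^k$, we have
\begin{equation}\label{eq:gen}
\Tr\left[\hat\omega_w\,\E_\lambda(\hat\omega_z)\right]=\frac{(1-z)(1-w)}{1-z\,(1-\lambda+\lambda w)}\;.
\end{equation}
Comparing powers of $w$ gives
\begin{equation}\label{eq:Ez}
\E_\lambda(\hat\omega_z)=\hat\omega_{\tilde z}\;,\qquad1-\tilde z=\frac{1-z}{1-(1-\lambda)z}\;.
\end{equation}

\subsection{Gaussian quantum-limited amplifier}
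The amplifier of gain $\kappa>1$ describes two-mode squeezing with a vacuum ancilla.
With $\lambda=1/\kappa$, its Kraus form \cite{iss} is
\begin{equation}
\A_\kappa(\hat X)=\lambda\sum_{l\ge0}\hat K_{\lambda,l}^\dag\,\hat X\,\hat K_{\lambda,l}\;.
\end{equation}
Hence, for bounded $\hat X$ and trace-class $\hat Y$,
\begin{equation}\label{eq:dual}
\Tr\left[\hat Y\,\A_\kappa(\hat X)\right]=\lambda\,\Tr\left[\E_\lambda(\hat Y)\,\hat X\right]\;.
\end{equation}
The same binomial sum as above gives
\begin{equation}\label{eq:Az}
\A_\kappa(\hat\omega_z)=\hat\omega_{\tilde z}\;,\qquad1-\tilde z=\frac{1-z}{\kappa}\;.
\end{equation}

\section{The bilinear inequality for the thinning}\label{sec:bil}
Fix $0<\lambda<1$ and $1<p\le q$.
For $0\le z,w<1$ define
\begin{equation}\label{eq:G}
G(z,w):=\frac{(1-z^p)^{1/p}\,(1-w^{q'})^{1/q'}}{1-z\,(1-\lambda+\lambda w)}=\frac{\Tr\left[\hat\omega_w\,\E_\lambda(\hat\omega_z)\right]}{\|\hat\omega_z\|_p\,\|\hat\omega_w\|_{q'}}\;,
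\end{equation}
where the second equality follows from \eqref{eq:normw} and \eqref{eq:gen}.
Let $C_\lambda(p,q)$ be the supremum of $G$.

\begin{thm}[Bilinear inequality]\label{thm:bil}
For all nonnegative sequences $x$ and $y$ with finite support,
\begin{equation}\label{eq:bil}
B(x,y):=\sum_{n\ge0}y_n\,[T_\lambda x]_n\le C_\lambda(p,q)\,\|x\|_p\,\|y\|_{q'}\;.
\end{equation}
Moreover, $C_\lambda(p,q)\le\lambda^{-1/q'}$, and for $p<q$ the supremum of $G$ is attained at a point with $0<z,w<1$.
\end{thm}

\begin{proof}
\emph{The constant.}
Put $v=1-\lambda+\lambda w$.
Convexity of $s\mapsto s^{q'}$ and H\"older's inequality in $\mathbb{R}^2$ give, respectively,
\[
\lambda\,(1-w^{q'})\le1-v^{q'}\;,\qquad(1-z^q)^{1/q}\,(1-v^{q'})^{1/q'}+zv\le1\;.
\]
Together with $1-z^p\le1-z^q$, these yield
\begin{equation}\label{eq:Gbound}
G(z,w)\le\lambda^{-\frac1{q'}}\,(1-z^p)^{\frac1p-\frac1q}\le\lambda^{-\frac1{q'}}\;.
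\end{equation}
If $p<q$, \eqref{eq:G} and \eqref{eq:Gbound} show that $G$ extends continuously to $[0,1]^2$, with value zero where $z=1$ or $w=1$.
It therefore has a maximizer with $z,w<1$.
This maximizer has $z>0$ because $\partial_zG(0,w)>0$ for $w<1$, and then $w>0$ because $\partial_wG(z,0)>0$ for $0<z<1$.

\emph{The inequality.}
Write $C=C_\lambda(p,q)$ and $(Sx)_k=x_{k+1}$.
In the sum $B(x,y)=\sum_{k,n}b_\lambda(n|k)\,x_k\,y_n$, the terms with $k=0$ contribute $x_0y_0$.
To the other terms we apply Pascal's rule
\[
b_\lambda(n|k+1)=\lambda\,b_\lambda(n-1|k)+(1-\lambda)\,b_\lambda(n|k)\;,
\]
and this proves the identity \eqref{eq:pascal}.

We show by induction on $d$ that \eqref{eq:bil} holds for every $y$ whenever $x_k=0$ for all $k\ge d$.
The case $d=0$ is trivial.
For the inductive step we may assume $\|x\|_p=\|y\|_{q'}=1$.
Set $z=\|Sx\|_p$ and $w=\|Sy\|_{q'}$, both in $[0,1]$.
By the definition of $C$,
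\[
x_0\,y_0=(1-z^p)^{1/p}\,(1-w^{q'})^{1/q'}\le C\left(1-z\,(1-\lambda+\lambda w)\right)\;.
\]
This also holds if $z=1$ or $w=1$, since then the left-hand side vanishes.
The inductive hypothesis applies to $Sx$, so \eqref{eq:pascal} gives
\[
B(x,y)\le x_0\,y_0+\lambda\,C\,z\,w+(1-\lambda)\,C\,z\le C\;.\qedhere
\]
\end{proof}

\section{The majorization inequality for the quantum-limited attenuator}\label{sec:maj}
\begin{thm}[Majorization inequality]\label{thm:maj}
Let $\hat X$ be any operator on $\mathcal{H}_d$, and let $x_k=\sigma_k(\hat X)$.
Then, for $0<\lambda<1$ and $n=1,\ldots,d$,
\begin{equation}
\|\E_\lambda(\hat X)\|_{(n)}\le\sum_{j<n}[T_\lambda x]_j\;.
\end{equation}
\end{thm}
\begin{proof}
Let $\hat Z$ be an operator on $\mathcal{H}_d$, and let $s=\sigma_n(\hat Z)$.
Splitting each singular value as $\sigma_j=\max(\sigma_j-s,0)+\min(\sigma_j,s)$ gives a decomposition
\[
\hat Z=\hat Z_1+\hat Z_2\;,\qquad\|\hat Z_1\|_1=\|\hat Z\|_{(n)}-ns\;,\qquad\|\hat Z_2\|_\infty=s\;.
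\]
By the triangle inequality, \eqref{eq:kyfan} and \eqref{eq:ends}, for every $h\ge0$
\begin{equation}\label{eq:step}
\|\E_{e^{-h}}(\hat Z)\|_{(n)}\le\|\hat Z_1\|_1+n\,e^h\,\|\hat Z_2\|_\infty=\|\hat Z\|_{(n)}+(e^h-1)\,n\,\sigma_n(\hat Z)\;.
\end{equation}

Define two vectors $u(t),v(t)\in\mathbb{R}^d$ by
\[
u_n(t):=\|\E_{e^{-t}}(\hat X)\|_{(n)}\;,\qquad v_n(t):=\sum_{j<n}[T_{e^{-t}}x]_j\;,\qquad n=1,\ldots,d\;,
\]
so that $u(0)=v(0)$.
Let $M$ be the $d\times d$ matrix with $(Mu)_n=n\,(u_{n+1}-u_n)$ for $n<d$ and $(Mu)_d=0$.
We apply \eqref{eq:step} to $\hat Z=\E_{e^{-t}}(\hat X)$, which is an operator on $\mathcal{H}_d$ and so has $\sigma_d(\hat Z)=0$.
By the composition rule of Lemma \ref{lem:basic}, we get componentwise
\[
u(t+h)\le\left(I+(e^h-1)\,M\right)u(t)\;.
\]
When $(e^h-1)\,d\le1$, the matrix on the right has nonnegative entries, so the inequality can be iterated.
Taking $m$ steps of length $t/m$,
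\begin{equation}\label{eq:u}
u(t)\le\lim_{m\to\infty}\left(I+(e^{t/m}-1)\,M\right)^mu(0)=e^{tM}\,u(0)\;.
\end{equation}

On the other hand,
\[
\frac{d}{dt}\,b_{e^{-t}}(j|k)=(j+1)\,b_{e^{-t}}(j+1|k)-j\,b_{e^{-t}}(j|k)\;.
\]
Multiplying by $x_k$ and summing over $k$ and over $j<n$ gives $v_n'(t)=n\,[T_{e^{-t}}x]_n$.
Since $[T_{e^{-t}}x]_d=0$, this says that $v'=Mv$.
Hence the right-hand side of \eqref{eq:u} equals $v(t)$, and we conclude by taking $t=-\ln\lambda$.
\end{proof}

\section{Gaussian maximizers for the quantum-limited attenuator}\label{sec:att}
\begin{thm}[$p\to q$ norms of the attenuator]\label{thm:att}
Let $0<\lambda<1$.
If $1<p<q$, there is $0<z<1$, depending on $\lambda$, $p$ and $q$, such that
\begin{equation}
\|\E_\lambda\|_{p\to q}=\frac{\|\E_\lambda(\hat\omega_z)\|_q}{\|\hat\omega_z\|_p}=C_\lambda(p,q)\;.
\end{equation}
If $1<q\le p$, the norm is approached by thermal states as the temperature diverges:
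\begin{equation}
\|\E_\lambda\|_{p\to q}=\lim_{z\to1}\frac{\|\E_\lambda(\hat\omega_z)\|_q}{\|\hat\omega_z\|_p}=
\begin{cases}\lambda^{\frac{1-p}{p}}&\text{if }q=p\;,\\ \infty&\text{if }q<p\;.\end{cases}
\end{equation}
\end{thm}

Both upper bounds come from the following lemma.

\begin{lem}\label{lem:upper}
For $1<p\le q$ we have $\|\E_\lambda\|_{p\to q}\le C_\lambda(p,q)$.
\end{lem}
\begin{proof}
First let $\hat X$ be an operator on $\mathcal{H}_d$.
Put $x_k=\sigma_k(\hat X)$ and $y_n=\sigma_n(\E_\lambda(\hat X))^{q-1}$.
The sequence $y$ is nonincreasing, $y_d=0$, and $\|y\|_{q'}=\|\E_\lambda(\hat X)\|_q^{q-1}$.
Summation by parts, Theorem \ref{thm:maj} and Theorem \ref{thm:bil} give
\begin{align*}
\|\E_\lambda(\hat X)\|_q^q&=\sum_{n=1}^d(y_{n-1}-y_n)\,\|\E_\lambda(\hat X)\|_{(n)}\le\sum_{n=1}^d(y_{n-1}-y_n)\sum_{j<n}[T_\lambda x]_j\\
&=B(x,y)\le C_\lambda(p,q)\,\|\hat X\|_p\,\|\E_\lambda(\hat X)\|_q^{q-1}\;,
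\end{align*}
which is the claim for $\hat X$.

Now let $\hat X$ be any operator with $\|\hat X\|_p<\infty$, and let $\hat X_d$ be its compression to $\mathcal{H}_d$.
Then $\|\hat X_d\|_p\le\|\hat X\|_p$, and $\hat X_d\to\hat X$ in operator norm because $\hat X$ is compact.
By \eqref{eq:ends}, also $\E_\lambda(\hat X_d)\to\E_\lambda(\hat X)$ in operator norm.
By \eqref{eq:conv}, the $q$ norm is lower semicontinuous under this convergence, so the bound passes to the limit.
\end{proof}

\subsection{$1<p<q$}
Let $(z,w)\in(0,1)^2$ be the maximizer of $G$ given by Theorem \ref{thm:bil}.
By \eqref{eq:G} and H\"older's inequality,
\[
C_\lambda(p,q)=\frac{\Tr\left[\hat\omega_w\,\E_\lambda(\hat\omega_z)\right]}{\|\hat\omega_z\|_p\,\|\hat\omega_w\|_{q'}}\le\frac{\|\E_\lambda(\hat\omega_z)\|_q}{\|\hat\omega_z\|_p}\le\|\E_\lambda\|_{p\to q}\;.
\]
Lemma \ref{lem:upper} forces equality throughout.

\subsection{$1<q\le p$}
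In \eqref{eq:Ez} we have $1-\tilde z\sim(1-z)/\lambda$ as $z\to1$.
Hence, by \eqref{eq:normw},
\begin{equation}\label{eq:asym}
\frac{\|\E_\lambda(\hat\omega_z)\|_q}{\|\hat\omega_z\|_p}\sim\frac{p^{1/p}}{q^{1/q}}\;\lambda^{\frac{1-q}{q}}\,(1-z)^{\frac1p-\frac1q}\;.
\end{equation}
For $q<p$ this diverges.
For $q=p$ it tends to $\lambda^{(1-p)/p}=\lambda^{-1/p'}$, which is also an upper bound for the norm by Lemma \ref{lem:upper} and Theorem \ref{thm:bil}.
This completes the proof of Theorem \ref{thm:att}.\qed

\section{Gaussian maximizers for the quantum-limited amplifier}\label{sec:amp}
\begin{thm}[$p\to q$ norms of the amplifier]\label{thm:amp}
Let $\kappa>1$.
If $1<p<q$, there is $0<w<1$, depending on $\kappa$, $p$ and $q$, such that
\begin{equation}
\|\A_\kappa\|_{p\to q}=\frac{\|\A_\kappa(\hat\omega_w)\|_q}{\|\hat\omega_w\|_p}=\frac{C_{1/\kappa}(q',p')}{\kappa}\;.
\end{equation}
If $1<q\le p$, then
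\begin{equation}
\|\A_\kappa\|_{p\to q}=\lim_{z\to1}\frac{\|\A_\kappa(\hat\omega_z)\|_q}{\|\hat\omega_z\|_p}=
\begin{cases}\kappa^{\frac{1-p}{p}}&\text{if }q=p\;,\\ \infty&\text{if }q<p\;.\end{cases}
\end{equation}
\end{thm}

Put $\lambda=1/\kappa$.
If $p\le q$, then $q'\le p'$.
For $\|\hat X\|_p<\infty$ and $\hat Y$ of finite rank, \eqref{eq:dual} and Lemma \ref{lem:upper} then give
\[
|\Tr[\hat Y\A_\kappa(\hat X)]|\le\lambda\,\|\E_\lambda(\hat Y)\|_{p'}\,\|\hat X\|_p\le\lambda\,C_\lambda(q',p')\,\|\hat Y\|_{q'}\,\|\hat X\|_p\;.
\]
By \eqref{eq:conv},
\begin{equation}\label{eq:Aupper}
\|\A_\kappa\|_{p\to q}\le\lambda\,C_\lambda(q',p')\;.
\end{equation}

\subsection{$1<p<q$}
Let $(z,w)\in(0,1)^2$ attain the supremum that defines $C_\lambda(q',p')$.
By \eqref{eq:G}, \eqref{eq:dual} and H\"older's inequality,
\[
\lambda\,C_\lambda(q',p')=\frac{\Tr\left[\hat\omega_z\,\A_\kappa(\hat\omega_w)\right]}{\|\hat\omega_z\|_{q'}\,\|\hat\omega_w\|_p}\le\frac{\|\A_\kappa(\hat\omega_w)\|_q}{\|\hat\omega_w\|_p}\le\|\A_\kappa\|_{p\to q}\;,
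\]
and \eqref{eq:Aupper} forces equality throughout.

\subsection{$1<q\le p$}
By \eqref{eq:Az} and \eqref{eq:normw}, the asymptotic formula \eqref{eq:asym} holds with $\A_\kappa$ and $\kappa$ in place of $\E_\lambda$ and $\lambda$.
This gives the two limits.
For $q=p$, \eqref{eq:Aupper} and Theorem \ref{thm:bil} give the matching bound $\|\A_\kappa\|_{p\to p}\le\lambda^{1-1/p}=\kappa^{(1-p)/p}$.
This completes the proof of Theorem \ref{thm:amp}.\qed

\section{The thinning}\label{sec:thin}
We also recover the classical form of the result given in \cite{dtg}.

\begin{cor}[$l^p\to l^q$ norms]
For $0<\lambda<1$, the norm of $T_\lambda$ from $l^p$ to $l^q$ equals $\|\E_\lambda\|_{p\to q}$.
For $p<q$ it is attained by a geometric distribution with ratio in $(0,1)$.
For $q\le p$ it is approached by geometric distributions with ratio tending to $1$.
\end{cor}
\begin{proof}
Identify a complex sequence with the Fock-diagonal operator that has those entries.
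Then $l^p$ norms become Schatten norms, $T_\lambda$ becomes $\E_\lambda$ by \eqref{eq:T}, and geometric distributions become thermal states.
The claims follow from Theorem \ref{thm:att}.
\end{proof}

\section{Conclusions}\label{sec:concl}
The Gaussian optimality theorem of \cite{dtg} rests on two elementary facts.
The bounds \eqref{eq:ends}, applied over short times, show that the attenuator cannot concentrate singular values more than the thinning does.
Pascal's rule reduces the norm of the thinning to the maximum of the function \eqref{eq:G} of two real variables, and the values of this function are realized by thermal states.

The argument is specific to one mode, since Theorem \ref{thm:maj} compares the spectrum with a single chain of Fock states.
The induction for Theorem \ref{thm:bil} uses only the positivity of the coefficients in \eqref{eq:pascal}, and may be useful for other kernels that satisfy a recursion of this type.

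\end{document}
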